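\documentclass{amsart}
\usepackage{amssymb}
\def\Q{{\mathbf Q}} \def\Z{{\mathbf Z}} \def\C{{\mathbf C}}
\def\F{{\mathbf F}} \def\P{{\mathbf P}} \def\kk{{\mathbf k}}
\def\A{{\mathbf A}} \def\Sn{{\mathbf S}_n} \def\An{{\mathbf A}_n}
\def\M{{\mathcal M}} \def\D{{\mathcal D}} \def\T{{\mathcal T}}
\def\I{{\mathcal I}} \def\LL{{\mathcal L}}
\def\g{{\mathfrak g}} \def\h{{\mathfrak h}} \def\m{{\mathfrak m}}
\def\sll{{\mathfrak{sl}}}
\def\Gal{\mathrm{Gal}} \def\End{\mathrm{End}} \def\Hom{\mathrm{Hom}}
\def\Fil{\mathrm{Fil}} \def\GL{\mathrm{GL}} \def\PGL{\mathrm{PGL}}
\def\dlog{\operatorname{dlog}} \def\spr{\operatorname{sp}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}
\title[Cyclic covers in arbitrary characteristic]
{Endomorphisms of jacobians of cyclic covers in arbitrary characteristic}
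\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

Let $p$ be an odd prime and $\Z[\zeta_p]$ the $p$th cyclotomic ring. Let $K$ be a field of characteristic $\ell\ne p$ with algebraic closure $K_a$, and let $f\in K[x]$ be separable of degree $n\ge5$. We denote by $J^{(f,p)}$ the jacobian of the smooth projective curve $C_{f,p}$ given by
$$y^p=f(x),$$
and by $\End(J^{(f,p)})$ its ring of $K_a$-endomorphisms. Multiplying $y$ by a primitive $p$th root of unity yields an automorphism $\delta_p$ of $J^{(f,p)}$, and $\Z[\delta_p]\cong\Z[\zeta_p]$.

Suppose that the Galois group $\Gal(f)$ is $\Sn$ or $\An$. For $\ell=0$, Zarhin \cite{Z1} proved that $\Z[\delta_p]$ is a maximal commutative subring of $\End(J^{(f,p)})$, and that it is the whole ring if $p$ is a Fermat prime. He later obtained the equality for all odd $p$ (\cite{Z2}, completed for $n=5$ in \cite{Z3}). For $\ell>0$ he proved the maximality when $p\mid n$ and $n\ge9$ \cite{Z4}, and the equality for ordinary jacobians with $(n,p)\neq(5,5)$ \cite{Z5}. The proofs in characteristic zero use the multiplicities of $\delta_p$ on holomorphic differentials, which an inseparable isogeny may change.

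We show that the hypothesis on the characteristic can be dropped, at the cost of finitely many pairs $(p,\ell)$ in each degree.

\begin{thm}\label{main}
For every $n\ge5$ there is a finite set $\Sigma_n$ of pairs of primes with the following property. Let $p$ be an odd prime, with $p\ge5$ if $n\le7$. Let $K$ be any field of characteristic $\ell\ne p$, and let $f\in K[x]$ be a separable polynomial of degree $n$ with Galois group $\Sn$ or $\An$. If $(p,\ell)\notin\Sigma_n$ then
$$\End(J^{(f,p)})=\Z[\delta_p]\cong\Z[\zeta_p].$$
In particular, $J^{(f,p)}$ is absolutely simple.
\end{thm}

\begin{cor}\label{cor}
There is a number $c(n)$ such that for every prime $p>c(n)$ this equality holds over every field of characteristic different from $p$, for every $f$ of degree $n$ with Galois group $\Sn$ or $\An$.
\end{cor}

Some exceptions must be allowed.

\begin{ex}
The polynomial $x^5+tx+1$ has Galois group $\mathrm{PSL}_2(\F_4)\cong\A_5$ over $\bar\F_2(t)$ (Serre's appendix to \cite{Ab}). The plane quintic $y^5=x^5+tx+1$ has the form $\sum a_{ij}X_iX_j^4=0$ with $(a_{ij})$ invertible. By Lang's theorem it is geometrically the Fermat quintic. Hence $(\Z/5)^2$ acts faithfully on its jacobian, and $(5,2)\in\Sigma_5$.
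\end{ex}

\begin{rems}
(i) The proof uses compactness and does not determine $\Sigma_n$. It does not decide the three cases $p=3$, $n=5,6,7$.

(ii) Reduction modulo $1-\delta_p$ in \S\ref{perm} is Zarhin's method. Under additional conditions on $(n,p)$, Lemma \ref{hodge} is due to Xue and Zarhin \cite{XZ,Xue}.

(iii) In \S\ref{large} we treat large $\ell$ and all $p$, using the Ax--Schanuel theorem of Bl\'azquez-Sanz, Casale, Freitag and Nagloo \cite{BCFN}. The idea of applying such transcendence results in large characteristic appears in work of Urbanik \cite{U} and, for supersingular loci, of Urbanik and Yang \cite{UY}.

(iv) In \S\ref{fixed} we treat an arbitrary fixed $\ell$ and large $p$. We regard Frobenius as a product of matrices indexed by the base $\ell$ digits of $a/p$. Their analytic dependence on $a/p$ is an instance of Dwork's Boyarsky principle \cite{Dw}. Formula \eqref{hol} and Step 2 in the proof of Theorem \ref{thmfixed} imitate stable holonomies and Liv\v sic theory for linear cocycles.
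\end{rems}

\section{Permutation modules and endomorphisms}\label{perm}

From now on $\Gal(f)\supset\An$ and $J=J^{(f,p)}$. Since $\An$ is simple and non-abelian, we may assume that $K$ is finitely generated, contains the $p$th roots of unity, and that $\Gal(f)=\An$. Put $m=n$ if $p\nmid n$ and $m=n-1$ otherwise. Identify $\F_p^*$ with $\{1,\dots,p-1\}$ and put
$$N=m-1,\qquad r_a=\lfloor ma/p\rfloor,\qquad E=\Q(\delta_p),\qquad\lambda=1-\delta_p .$$
The Tate module $T=T_p(J)$ is free of rank $N$ over $\Z_p[\delta_p]$. The Galois module $V=T/\lambda T$ is the heart of the permutation module $\F_p^n$, i.e., the space of vectors with sum zero, taken modulo constant vectors if $p\mid n$ \cite[Prop.~6.2]{PS}. It is absolutely simple and carries a nondegenerate invariant symmetric form. By \cite[\S4]{Z3}:
\begin{equation}\label{vs}
\parbox{0.85\textwidth}{every subalgebra of $\End(V)$ normalized by $\An$ is central simple over $\F_p$, of degree $1$ or $N$, or of degree $2$ with $N=4$.}
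\end{equation}
Let $\Gamma\subset\GL(T)$ be the Galois image and $\Gamma_1$ the kernel of $\Gamma\to\An$, a pro-$p$ group. The conclusion of \eqref{vs} also holds, over $E_\lambda$, for every $E_\lambda$-subalgebra of $\End_{E_\lambda}(T\otimes\Q)$ normalized by $\Gamma$: intersect with $\End(T)$ and reduce modulo $\lambda$. In particular it holds, over $E$, for the centralizer $\D$ of $E$ in $\End^0(J)=\End(J)\otimes\Q$.

\begin{lem}\label{cases}
If $\End(J)\ne\Z[\delta_p]$ then one of the following holds.
\begin{enumerate}
\item[(a)] $\D$ has degree $N$.
\item[(b)] $\D$ has degree $2$ and $N=4$.
\item[(c)] There is $u\in\End^0(J)^*$ with $u\delta_pu^{-1}=\delta_p^{-1}$ and $u^\dagger=-u$, where $\dagger$ is the Rosati involution.
\item[(d)] For each $h$ in some nontrivial subgroup of odd order of $\F_p^*$ there is $u\in\End^0(J)^*$ with $u\delta_pu^{-1}=\delta_p^h$.
\end{enumerate}
\end{lem}

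\begin{proof}
Suppose $\D=E$. As $\Z[\delta_p]$ is a maximal order, $\End^0(J)\ne E$. So $\End^0(J)$ is simple and its center is a proper subfield $E_0$ of $E$. By Skolem--Noether, every element of $\Gal(E/E_0)$ is induced by conjugation. This gives (d) if $[E:E_0]$ is odd.

Otherwise the $E$-antilinear elements form a line $Eu$, stable under Galois and $\dagger$. Let $\langle\,,\rangle$ be the skew-hermitian form on $T\otimes\Q$ defined by the polarization. The $E_\lambda$-bilinear form $\langle x,uy\rangle$ is preserved by $\Gamma$ up to scalars. It is proportional to its transpose $-\langle x,u^\dagger y\rangle$, hence symmetric or alternating. A multiple of it reduces to a nonzero $\An$-invariant form on $V$, and such a form is symmetric. Thus $u^\dagger=-u$.
\end{proof}

\begin{lem}\label{hodge}
If $K\subset\C$, the derived group of the Hodge group of $J$ is the full special unitary group of the $E$-space $U=H_1(J(\C),\Q)$. In particular, it is almost simple over $\Q$.
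\end{lem}

\begin{proof}
Let $\h$ be its Lie algebra and $\g=E\h\subset\sll_E(U)$. Since $\End^0(J)=E$ \cite{Z2,Z3}, $\g$ is semisimple and absolutely irreducible. Hodge classes on abelian varieties are absolute Hodge \cite{De}, so $\Gamma$ normalizes $\g\otimes_EE_\lambda$. Reduction modulo $\lambda$ gives an $\An$-stable Lie subalgebra of $\End(V)$ of dimension $\dim_E\g$. If it consisted of self-adjoint operators it would be commutative, contrary to \eqref{vs}. So it maps nontrivially to $\Lambda^2V$.

The $\Sn$-module $\Lambda^2V$ is absolutely simple \cite{Peel}. For $N\ge5$ it remains so over $\An$, since its Brauer character takes the value $(N-1)(N-4)/2\ne0$ on a transposition. Thus either $N\le4$ or $\dim_E\g\ge N(N-1)/2$. In both cases the list of irreducible representations of small dimension \cite{AVE} shows that $\g=\sll_E(U)$ or $U$ is a self-dual $\g$-module.

Write $U\otimes\C=\bigoplus U_a$, where $U_a$ has Hodge numbers $r_a,N-r_a$. Some element of $\h_\C$ acts on every $U_a$ as a projector of rank $r_a$ minus the scalar $r_a/N$. Let $r$ be the least positive $r_a$ and $I=\{a:r_a=r\}$. If $p<m$ then $I=\{1\}$. If $p>m$ then $r=1$ and $I=\Z\cap(p/m,2p/m)$. In both cases $0<r<N/2$, which excludes self-duality.

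So $\h_\C$ maps onto each factor of $\prod_{a<p/2}\sll(U_a)$. If it is not the whole product, Goursat's lemma and Galois conjugation give $h\ne1$ such that $U_a\cong U_{ha}$ as $\h_\C$-modules for all $a$. Then $hI=I$. But $I$ is an interval in $(0,p/2)$, so the sum of its elements is nonzero modulo $p$. This forces $h=1$.
\end{proof}

\section{Cyclic covers and their crystals}\label{crys}

Let $\M$ be the $\Z$-scheme of tuples $\alpha=(\alpha_1,\dots,\alpha_m)$ of distinct points of the affine line with $\alpha_1=0$, $\alpha_2=1$. Its relative dimension is $N-1$. Put $g=\prod(x-\alpha_i)$ and $B=\{\alpha_1,\dots,\alpha_m,\infty\}$. A fractional linear substitution, affine if $p\nmid n$, identifies $C_{f,p}$ with $C_{g,p}$ for some $\alpha\in\M(K_a)$. We say that $\alpha$ is \emph{attached} to $f$.

For $0\le r\le N$ and a constant $\mu$, equip $\mathcal O_{\P^1}(-(r+1)\infty)$ with the logarithmic connection $d+\mu\dlog g$. Its first de Rham cohomology relative to $\M$ is a module $H(\mu,r)$ with an exact sequence
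$$0\to H^0\big(\Omega^1(\log B)(-(r+1)\infty)\big)\to H(\mu,r)\to H^1\big(\mathcal O(-r-1)\big)\to0 .$$
The left term, denoted by $\Fil$, has rank $N-r$, and the right term has rank $r$. Thus $H(\mu,r)$ is free of rank $N$ over $\mathcal O(\M)[\mu]$ and commutes with base change. We fix a basis. The Gauss--Manin connection $\nabla$ is polynomial in $\mu$.

The module $H(\mu,0)$ consists of the forms $\sum c_i\omega_i$ with $\sum c_i=0$, where $\omega_i=\dlog(x-\alpha_i)$. The identity $\omega_j\wedge\omega_i=\dlog(\alpha_i-\alpha_j)\wedge(\omega_i-\omega_j)$ shows that on it
\begin{equation}\label{kz}
\nabla=d+\mu\sum_{i<j}X_{ij}\dlog(\alpha_i-\alpha_j),\qquad X_{ij}\Big(\sum_l c_l\omega_l\Big)=(c_i-c_j)(\omega_i-\omega_j).
\end{equation}
The eigenspace of $H^1_{\rm dR}(C_{g,p})$ that transforms like $y^a$ is $H_a=H(a/p,r_a)$, with Hodge filtration $\Fil_a$. Cup product makes $H_{-a}$ dual to $H_a$, and $\Fil_{-a}=\Fil_a^\perp$.

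For the rest of this section let $\ell>0$ and $\kk=\bar\F_\ell$.

\begin{lem}\label{nonconst}
Unless $(n,p,\ell)=(5,5,2)$, we have $\alpha\notin\M(\kk)$.
\end{lem}

\begin{proof}
Over $K\kk$ the Galois group is still $\An$. If $\alpha\in\M(\kk)$, it permutes the branch points by elements of $\PGL_2$. A $3$-cycle fixes three branch points unless $n=p=5$. In that case a Klein four-group fixes a point, which forces $\ell=2$.
\end{proof}

Let $L$ be a finite separable extension of $\kk(\alpha)$, large enough for the homomorphisms used below to be defined over it. If $\alpha\notin\M(\kk)$ then some $\alpha_i$ is not an $\ell$th power in $L$. Let $R$ be a Cohen ring of $L$ over $W(\kk)$, with valuation $v$. Lift $\alpha$ to $\M(R)$, and lift a separating transcendence basis of $L/\kk$ to $t_1,\dots,t_s$; here $s<N$. Put $\Omega=\bigoplus R\,dt_i$ and let $\varphi$ be the Frobenius lift with $\varphi(t_i)=t_i^\ell$. The monomials $t^e$ with $0\le e_i<\ell^k$ form a basis of $R$ over $\varphi^k(R)$.

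The Dieudonn\'e crystal of $J$ is the sum of the $R$-modules $M_a=H(a/p,r_a)$, with horizontal Frobenius maps $F:\varphi^*M_a\to M_{\ell a}$. Writing $M_a'$ for the preimage in $M_a$ of $\Fil_a\subset H_a=M_a/\ell M_a$, we have the standard relation
\begin{equation}\label{mazur}
F(\varphi^*M_a')=\ell M_{\ell a}.
\end{equation}
In particular $\ell F^{-1}$ is integral. Call $\alpha$ \emph{$p$-isoclinic} if each $M_a$ has a single slope under $F^{p-1}$. By Grothendieck's specialization theorem \cite{Ka}, this is a closed condition on $\M_\kk$.

\begin{lem}\label{iso}
The point $\alpha$ is $p$-isoclinic if and only if $\D$ has degree $N$. If so, and $N$ is not a power of $p$, then $\Gamma_1$ consists of scalars.
\end{lem}

\begin{proof}
If $\D$ has degree $N$, it acts absolutely irreducibly on $M_a[1/\ell]$ and preserves the slope filtration, so there is one slope.

Conversely, spread $J$ out over a model of $K$. At a closed point, the characteristic polynomial of Frobenius on $T$ lies in $E[x]$, and its Newton polygons at the places above $\ell$ are given by the slopes of the specializations of the $M_a$. So the ratios of its roots are units with all absolute values $1$. They are therefore roots of unity of bounded order. Frobenius elements are semisimple, so by Chebotarev's theorem $\Gamma$ modulo scalars has finite exponent, hence is finite. By the Tate--Zarhin--Mori theorem \cite{MB}, $\End^0(J)\otimes\Q_p$ is the commutant of a small open subgroup of $\Gamma$. Hence $\D$ has degree $N$.

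Finally, $\Gamma_1$ is a finite $p$-group modulo scalars and spans a central simple algebra of degree $1$, $2$ or $N$. That degree must be a power of $p$.
\end{proof}

\begin{lem}\label{fewp}
For a given $f$, the point $\alpha$ is $p$-isoclinic for only finitely many $p>n$.
\end{lem}

\begin{proof}
By Lemma \ref{nonconst} we can embed the splitting field of $f$ in a complete discretely valued field with algebraically closed residue field, so that the differences of the roots do not all have the same valuation. Let $\alpha$ be $p$-isoclinic. By Lemma \ref{iso} and quasi-unipotence, the local Galois group acts on $T$ through $p$th roots of unity. Replacing $f$ by a constant multiple, we make this action trivial. Then $J$ has good reduction, so $C_{f,p}$ has stable reduction \cite{DM}.

Let $w$ be the Gauss valuation of the smallest disc containing two given roots. Since $p>n$, above $w$ lies a degree $p$ cover of the line with at least three branch points. It has positive genus, so it is a component of the stable fibre. That fibre is reduced, hence $p\mid w(f)$. The values of $w(f)$ for a smallest and for the largest such disc differ by a nonzero integer independent of $p$.
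\end{proof}

\begin{lem}\label{small}
If $\ell\ne2$ and $(m,p)=(4,5)$ or $(8,3)$, then $\alpha$ is not $p$-isoclinic.
\end{lem}

\begin{proof}
Moving a root to infinity reduces $n=9$ to $n=8$, so let $n=5$ or $8$. Suppose $\alpha$ is $p$-isoclinic. By Lemma \ref{iso}, Galois acts on $\D$ through an embedding $\An\to\D^*/E^*$. It lifts to $\D^*$, because the obstruction is killed by the odd number $N$ and by the order $2$ of the Schur multiplier.

The prime $2$ is inert in $E$. On $T_2(J)\otimes\Q$ the action of $\An\subset\D^*$ differs from the Galois action by unit scalars. So $\An$ preserves the unimodular hermitian lattice $T_2(J)$. The eigenspaces of elements of odd order cut out orthogonal direct summands of this lattice. Consequently, the hermitian squares of all vectors spanning one-dimensional eigenspaces of such elements have $2$-adic valuations of the same parity. The invariant hermitian form is unique up to a scalar, so we may test this in any model.

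For $n=8$ the representation is the standard one. The vector $(1,\dots,1,-7)$, fixed by a $7$-cycle, has square $56$. The eigenvector $(1,\zeta_3,\zeta_3^2,0,\dots,0)$ of a $3$-cycle has square $3$.

For $n=5$ it is icosahedral. A rotation of order $5$ has axis $(0,1,\phi)$ with $\phi^2=\phi+1$, whose square $2+\phi$ is a unit at $2$. The vector $(1,0,0)$ is the sum of two conjugate eigenvectors of square $1/2$. In both cases the parities differ.
\end{proof}

\begin{lem}\label{lines}
Suppose $\End(J)\ne\Z[\delta_p]$. There are $h\in\F_p^*$, a finite set $\I$ with a permutation $\sigma$, a map $a:\I\to\F_p^*$ with nonempty fibres of equal size and $a(\sigma i)=\ell a(i)$, and injective maps $u_i:M_{a(i)}\to M_{ha(i)}$, nonzero modulo $\ell$, such that $Ru_i$ is $\nabla$-stable and
$$F\circ\varphi^*u_i\circ F^{-1}\in\ell^{\gamma(i)}R^*u_{\sigma i}$$
for some integer $\gamma(i)$. Moreover, one of the following holds.
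\begin{enumerate}
\item[(S)] $h=-1$ and $u_i$ is a symmetric bilinear form on $M_{a(i)}$.
\item[(O)] $h$ may be chosen to be any element $\ne1$ of a nontrivial subgroup of odd order.
\end{enumerate}
We have $|\gamma(i)|\le1$ and $\sum\gamma(i)=0$. If $\gamma(i)\ge0$ then $u_i\bmod\ell$ preserves $\Fil$.
\end{lem}

\begin{proof}
In cases (c) and (d) of Lemma \ref{cases}, take $\I=\F_p^*$ and rescale the components of $u$. In case (b), $M_a[1/\ell]$ is the tensor product of the simple $\D$-module and a space of dimension $2$. The symmetric forms that induce the canonical involution of $\D$ form a line, spanned by the product of two alternating forms. This line is stable under $\nabla$ and $F$.

In case (a), $J$ is of CM type, hence isogenous to a variety over $\kk$ by a theorem of Grothendieck \cite{Oort}. By Lemma \ref{iso} and the Dieudonn\'e--Manin theorem, for a suitable multiple $P$ of $p-1$ each $M_a[1/\ell]$ has a horizontal basis which $F^P$ multiplies by a single power of $\ell$. Take the forms making these bases orthonormal and transport them by $F$. Here $\I=\F_p^*\times\Z/P$.

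The bound on $\gamma$ and the last assertion follow from \eqref{mazur}. Summing the valuations of determinants over $\I$ gives $\sum\gamma(i)=0$.
\end{proof}

We write $\T$ for the module with connection in which $u_i$ lies. In case (S) it is the module of symmetric bilinear forms on $H(\mu,r)$, and in case (O) it is $\Hom(H(\mu,r),H(\mu',r'))$. In case (S) all primed parameters below are to be omitted.

\begin{rem}\label{generic}
Along a sequence of type (O) with $p\to\infty$, we choose $h$ so that every fixed nontrivial relation $x+hy\equiv0\pmod p$, with $x,y\in\Z$, eventually fails. This is possible. Indeed, if all elements of the subgroup satisfy relations of bounded size, its order $o$ is bounded. For $h=-x/y\ne1$, the prime $p$ then divides the bounded integer $x^o+y^o$, which is nonzero as $o$ is odd.
\end{rem}

\section{Large characteristic}\label{large}

Put $\Delta_a=r_a(N-r_a)$ and $\Delta=\sum_{a<p/2}\Delta_a$. Thus $\Delta_a$ is the dimension of the Grassmannian containing $\Fil_a$.

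\begin{lem}\label{ax}
Let $(\LL,\partial)$ be a differential field with field of constants $\C$. Let $\alpha\in\M(\LL)$ be nonconstant and attached to a polynomial with Galois group containing $\An$ over some field of characteristic zero. Suppose each $H_a$ has a horizontal basis over $\LL$. Let $\tau$ be the transcendence degree over $\C$ of the point $(\Fil_a)_a$ of the product of Grassmannians, written in these bases. Then $\tau\ge\Delta-N+2$.
\end{lem}

\begin{proof}
Let $Y$ be the smooth locus of the Zariski closure of $\alpha$ over $\C$, so that $1\le\dim Y\le N-1$. A very general point of $Y$ is the image of $\alpha$ under an embedding $\Q(\alpha)\to\C$, so Lemma \ref{hodge} applies to it. The connected algebraic monodromy group of $Y$ is normal in the derived generic Hodge group \cite{An}, and it is nontrivial by Torelli's theorem. Hence the monodromy is Zariski dense in $G=\prod_{a<p/2}\PGL_N$.

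Let $P\to Y$ be the flat $G$-bundle of projective frames, and $Z\subset P$ the Zariski closure of the $\LL$-point given by our bases. We recall the argument of \cite[Theorem A]{BCFN} that $\dim Z>\dim G$. Let $\omega$ be the $\mathrm{Lie}(G)$-valued connection form on $Z$, viewed as a $\C(Z)$-linear map on rational vector fields. It kills the nonzero vector defined by $\partial$, so it suffices to show that it is onto.

By the Maurer--Cartan equation, $\xi(\omega(\xi'))=\omega([\xi,\xi'])$ for $\xi\in\ker\omega$. So the image of $\omega$ is stable under such $\xi$, and its point in the Grassmannian is killed by $\partial$. Thus the image is $\h\otimes\C(Z)$ for a subspace $\h\subset\mathrm{Lie}(G)$. The same equation shows that $\h$ is a subalgebra. The monodromy over an open subset of $Z$ lies in the group generated by $\exp\h$, and it is Zariski dense because $Z$ dominates $Y$. A linear Lie algebra and its algebraic hull have the same derived algebra, so $\h=\mathrm{Lie}(G)$.

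The fibres of the map from $P$ to the product of Grassmannians have dimension $\dim Y+\dim G-\Delta$. Therefore $\tau\ge\Delta+1-\dim Y$.
\end{proof}

We now measure the condition that $u_i$ imposes on the Hodge filtrations. Put $a=a(i)$, $M=M_a$ and $Q=u_i^{-1}M_{ha}\subset M[1/\ell]$. The images of $M\cap\ell^eQ$ form a decreasing filtration of $H_a$. The images of $Q\cap\ell^{-e}M$ form an increasing filtration of $Q/\ell Q=H_{ha}$. Both are $\nabla$-stable. The map $\ell^{-e}u_i$ identifies their $e$th graded pieces, by an isomorphism that spans a $\nabla$-stable line.

Let $W_e,W_e^*$ be the subspaces of this graded piece induced by $\Fil_a,\Fil_{ha}$. Denote their dimensions by $w_e,w_e^*$ and their codimensions by $z_e,z_e^*$. Put
$$x_e=\dim(W_e\cap W_e^*),\qquad y_e=\operatorname{codim}(W_e+W_e^*),$$
$$c=\sum_{e<e'}z_ew_{e'},\qquad c^*=\sum_{e<e'}w_e^*z_{e'}^* .$$
The numbers $c,c^*$ are codimensions of Schubert strata. In case (O), the pairs of subspaces with the same invariants as $(\Fil_a,\Fil_{ha})$ form a locally closed set of codimension
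$$\operatorname{cd}(i)=c+c^*+\sum x_ey_e .$$
In case (S), the graded pieces carry nondegenerate symmetric forms, $W_e^*=W_e^\perp$, $c^*=c$, and $x_e=y_e$ is the dimension of the radical of $W_e$. For $\ell\neq2$, the subspaces with the same invariants as $\Fil_a$ form a set of codimension
$$\operatorname{cd}(i)=c+\sum x_e(x_e+1)/2 .$$

\begin{lem}\label{codim}
Let $\bar\Delta$ be the mean of the $\Delta_a$. The mean of $\operatorname{cd}(i)$ over $\I$ is at least $\bar\Delta$ in case {\rm(O)}. In case {\rm(S)} it is at least $\bar\Delta/2$, with equality only if $\alpha$ is $p$-isoclinic.
\end{lem}

\begin{proof}
Choose a basis $(v_j)$ of $M$ such that $(\ell^{-e_j}v_j)$ is a basis of $Q$, adapted to all $W_e,W_e^*$. Adding to $v_j$ vectors with larger exponent does not change the basis of $Q/\ell Q$, and symmetrically. So we may assume that $\Fil_a$ and $\Fil_{ha}$ are both spanned by basis vectors. Let $\epsilon_j$ be $0$ if the $j$th vector lies in $\Fil_a$ and $1$ otherwise. Define $\epsilon_j^*$ likewise for $\Fil_{ha}$. By \eqref{mazur}, the exponents for $\sigma i$ are $e_j+\epsilon_j-\epsilon_j^*$, up to a common shift.

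Put $\|i\|=\sum_{j<j'}|e_j-e_{j'}|$. The pairs with exponents $e<e'$ contribute to $\|\sigma i\|-\|i\|$ at least
$$(z_{e'}w_e-z_ew_{e'})+(z_e^*w_{e'}^*-z_{e'}^*w_e^*).$$
The pairs with both exponents $e$ contribute exactly $w_ez_e+w_e^*z_e^*-2x_ey_e$. Hence
$$\|\sigma i\|-\|i\|\ge\Delta_a+\Delta_{ha}-2\Big(c+c^*+\sum x_ey_e\Big).$$
Summing over $\I$ gives both inequalities.

Equality in case (S) forces all $x_e=y_e=0$, that is, $\epsilon_j+\epsilon_j^*=1$ always. Consider the norm on $M[1/\ell]$ for which the $v_j$ are orthogonal, of valuations $e_j/2$. It depends only on $(M,Q)$, since its balls are the lattices $\sum_j(\ell^jM\cap\ell^{l-j}Q)$. When $\epsilon_j+\epsilon_j^*=1$ for all $j$, the map $F$ takes the norm for $i$ to a multiple of the norm for $\sigma i$. So a power of $F$ is a similarity of $M_a[1/\ell]$, and there is only one slope.
\end{proof}

\begin{thm}\label{thmlarge}
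For $\ell$ large in terms of $n$ we have $\End(J)=\Z[\delta_p]$, provided that $p\ge5$ or $n\ge8$.
\end{thm}

\begin{proof}
Take a sequence of counterexamples with $\ell\to\infty$, all of type (S) or all of type (O). By Lemma \ref{nonconst}, each $L$ has a derivation $\partial$ with $\partial\alpha\ne0$. A nonprincipal ultraproduct is a differential field of characteristic zero with a nonconstant point $\alpha$. This point is attached to a polynomial with Galois group $\An$, because that is a first order condition.

Take a countable differential subfield containing all the data used below. Pass to its algebraic closure, extend the constants to $\C$, and take a Picard--Vessiot extension. This puts us in the situation of Lemma \ref{ax}. In horizontal bases, every $\nabla$-stable subspace is defined over $\C$. We may assume that $p$ is constant or tends to infinity.

{\bf Case 1: $p$ is constant.} We may assume that $h$ is constant too. For each $a$ choose $i$ above $a$ with $\operatorname{cd}(i)$ maximal. The filtrations and graded isomorphisms attached to $i$ pass to the ultraproduct with the same invariants. There they become constant, the isomorphisms up to scalars. Let $\tau(a)$ and $\tau(a,b)$ be the transcendence degrees of $\Fil_a$ and of $(\Fil_a,\Fil_b)$. Recall that $\Fil_{-a}$ is determined by $\Fil_a$. Lemma \ref{codim} gives
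$$2\tau\le\sum_a\tau(a)\le\Delta\quad\text{in case (S)},\qquad 4\tau\le\sum_a\tau(a,ha)\le2\Delta\quad\text{in case (O)}.$$
In case (O) we used Shearer's inequality: transcendence degree is submodular, and the pairs $\{a,ha\}$ cover each class $\pm a$ four times. Lemma \ref{ax} now yields $\Delta\le2N-4$. In case (S), equality requires almost all members of the sequence to be $p$-isoclinic.

If $p\ge5$ and $m\ge5$, the terms $a=(p-1)/2$ and $(p-3)/2$ give $\Delta\ge2(N-1)$. If $p=3$ and $m\ge10$ then $\Delta\ge3(N-3)>2N-4$. There remain $(m,p)=(4,5)$ and $(8,3)$. For these $\Delta=2N-4$ and case (O) cannot occur, so we contradict Lemma \ref{small}.

{\bf Case 2: $p\to\infty$.} Now $m=n$. Choose $h$ as in Remark \ref{generic}. Let $\T^0\subset\T$ consist of the elements preserving $\Fil$; in case (S) these are the forms vanishing on $\Fil\times\Fil$. Consider the condition
\begin{equation}\label{star}
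\T^0\text{ contains a nonzero $\nabla_\partial$-stable subspace.}
\end{equation}
It says that the annihilator of $\T^0$ and its first $N^2$ derivatives do not span $\T^\vee$. For given $r,r'$, this is the vanishing of polynomials in $(\mu,\mu')$ over $L$, of degree bounded in terms of $n$.

By Lemma \ref{lines}, condition \eqref{star} holds at the parameters of $(H_a,H_{ha})$ for at least half of the $a$. Fewer than $2p/n\le2p/5$ of the $a$ have $r_a=N$ or $r_{ha}=0$. So, along a subsequence, there are $\eta>0$, $r\ne N$ and $r'\ne0$ such that \eqref{star} holds for at least $\eta p$ values of $a$ with $(r_a,r_{ha})=(r,r')$.

We claim that our polynomials then vanish identically. In case (O), the lattice $\{(x,y)\in\Z^2:y\equiv hx \bmod p\}$ has determinant $p$ and its minimum tends to infinity. So it has a basis of vectors of length $o(p)$. Fix a large integer $q$ and use this basis to partition the lattice into $q\times q$ grids. The square $[0,p]^2$ meets $(1+o(1))p/q^2$ grids, so one of them contains at least $\eta q^2/2$ of our points. Since $\ell\ne p$ and $\ell>q$, it reduces to a nondegenerate grid in $\F_\ell^2$. A nonzero polynomial of bounded degree has only $O(q)$ zeros there, which proves the claim. In case (S) use intervals of $q$ consecutive integers.

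Thus \eqref{star} holds in the ultraproduct for all constants $\mu,\mu'$. Fix a large auxiliary prime $p'$. Choose $a_j,b_j\in\F_{p'}^*$ for $1\le j\le N-1$, all distinct up to sign, with $\lfloor na_j/p'\rfloor=r$ and $\lfloor nb_j/p'\rfloor=r'$. Apply \eqref{star} at $(a_j/p',b_j/p')$. For the curve $C_{g,p'}$, in horizontal bases, we get a nonzero constant matrix taking $\Fil_{a_j}$ into $\Fil_{b_j}$, or a nonzero constant symmetric form vanishing on $\Fil_{a_j}$. As $r\ne N$ and $r'\ne0$, these are $N-1$ proper closed conditions on disjoint sets of Grassmannians. So $\tau\le\Delta-N+1$ for the prime $p'$, contrary to Lemma \ref{ax}.
\end{proof}

\section{Fixed characteristic}\label{fixed}

In this section $n$ and the prime $\ell$ are fixed and $p>n$. Thus $m=n$.

\begin{lem}\label{dlog}
The map $\dlog:L^*/L^{*\ell^j}\to\Omega/(dR+\ell^j\Omega)$ is injective.
\end{lem}

\begin{proof}
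It is well defined because $\log(1+\ell R)\subset R$. If it is not injective, then $dx\equiv\ell^{j-1}\dlog w\pmod{\ell^j}$ for some $x\in R$ and some unit $w$ whose reduction $\bar w$ is not an $\ell$th power. Write $x=\sum\varphi^j(x_e)t^e$. Then
$$dx\equiv\sum_{e\ne0}\varphi^j(x_e)t^e\sum_ie_i\dlog t_i\pmod{\ell^j}.$$
So the expansion of $\dlog\bar w$ over $L^{\ell^j}$ has no term with $e=0$, and the $j$th power of the Cartier operator kills it. But $\dlog\bar w$ is nonzero and fixed by that operator.
\end{proof}

Let $S=R[[\nu,\nu']]$, with maximal ideal $\m$. We regard $\T$ as an $S$-module with connection by putting $\mu=\ell\nu$, $\mu'=\ell\nu'$. The variables are killed by $d$ and fixed by $\varphi$.

\begin{lem}\label{rigid}
There is an integer $\kappa=\kappa(n,\ell)\ge1$ with the following property. For all $f,L,R,r,r'$, every $\nabla$-stable $S$-submodule of $\T^\vee$ not contained in $\m\T^\vee$ contains $\operatorname{rank}\T$ elements whose determinant is not in $\m^\kappa$.
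\end{lem}

\begin{proof}
Take counterexamples with $\kappa\to\infty$, all of the same type and with the same $s,r,r'$. Let $R_\infty$ be an ultraproduct of the rings $R$, divided by the intersection of the ideals $(\ell^j)$. It is a discrete valuation ring with uniformizer $\ell$, and it inherits $d$, $\varphi$ and $\alpha$. Let $\mathcal F$ be its fraction field and $\mathcal C=\ker d\subset\mathcal F$. The fixed field of $\varphi$ is $\Q_\ell$.

In each counterexample choose an element outside $\m\T^\vee$, and pass to the limit coefficient by coefficient. We get a section of $\T^\vee$ with nonzero constant term whose derivatives span a submodule of non-maximal rank. Substitute $(\nu,\nu')=(z,2z)$ and saturate. This gives a nonzero proper $\nabla$-stable direct summand $U$ of $\T^\vee$ over $\mathcal F[[z]]$.

Over this ring the natural map $H(\mu,r)\to H(\mu,0)$ is an isomorphism, because the residues $j-n\mu$ at $\infty$, for $1\le j\le r$, are units. So by \eqref{kz} we may write
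$$\nabla=d+\ell z\sum Y_{ij}\dlog(\alpha_i-\alpha_j).$$
Here $Y_{ij}$ is the Lie algebra action on $\T^\vee$ of $X_{ij}$ in case (S), and of $(X_{ij},2X_{ij})$ in case (O).

The space $U_0=U/zU$ is stable under $d$, hence defined over $\mathcal C$. Let $u\in U_0$ and $u^*\in U_0^\perp$ be constant vectors, and put $c_{ij}=\langle u^*,Y_{ij}u\rangle$. Then $\sum c_{ij}=0$, since $\sum X_{ij}$ is a scalar. Stability of $U$ modulo $z^2$ shows that
$$\omega_c=\sum c_{ij}\dlog(\alpha_i-\alpha_j)\in d\mathcal F .$$

Let $\mathcal X$ be the $\Q$-space of functions with sum zero on the pairs $\{i,j\}$. Let $\mathcal R\subset\mathcal X\otimes\mathcal C$ consist of those $c$ for which some fixed multiple $\ell^e\omega_c$ is integral and exact modulo every power of $\ell$. For a unit $w$, the form $\varphi(\dlog w)-\ell\dlog w$ is exact. So the subspace $\mathcal R$ is $\varphi$-stable. Its reduced echelon basis is then fixed by $\varphi$, and $\mathcal R=\mathcal R_0\otimes\mathcal C$ with $\mathcal R_0\subset\mathcal X\otimes\Q_\ell$.

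By Lemma \ref{dlog}, a vector $c$ with entries in $\Z_\ell$ lies in $\mathcal R_0$ if and only if, for every $l$, the class of $\prod(\alpha_i-\alpha_j)^{c_{ij}}$ in $L^*/L^{*\ell^l}$ is trivial for almost all members of the sequence. By separability we may replace $L$ here by $\kk(\alpha)$, on which $\An$ acts. Hence $\mathcal R_0$ is $\An$-stable. It is a proper subspace, as some $\alpha_i=(\alpha_i-\alpha_1)/(\alpha_2-\alpha_1)$ is not an $\ell$th power.

Now $\mathcal X$ is the sum of the Specht modules for $(n-1,1)$ and $(n-2,2)$. For $n\ge5$ these are absolutely simple and non-isomorphic over $\An$. So one of them, say $\mathcal X'$, is orthogonal to $\mathcal R$. It follows that $U_0$ is stable under $\sum x_{ij}Y_{ij}$ for all $x\in\mathcal X'$.

The $X_{ij}$ are linearly independent. So the operators $\sum x_{ij}X_{ij}$, $x\in\mathcal X'$, form a nonzero $\Sn$-stable space $\mathfrak s$ of real symmetric operators of trace zero. If they commuted, $\An$ would permute their common eigenspaces. There are fewer than $n$ of these, so it would fix each, contrary to the irreducibility of the standard representation. Hence $[\mathfrak s,\mathfrak s]$ is all of the simple $\Sn$-module $\mathfrak{so}_N$, and $\mathfrak s$ generates $\sll_N$. The pairs $(X,2X)$ with $X\in\mathfrak s$ generate $\sll_N\times\sll_N$ by Goursat's lemma, since automorphisms preserve the Killing form. In either case $\T^\vee/z\T^\vee$ is irreducible under the algebra generated. This contradicts the existence of $U_0$.
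\end{proof}

\begin{lem}\label{measure}
If $\Theta\in S\setminus\m^\kappa$, the set of $(\nu,\nu')\in(\ell^\kappa\Z_\ell)^2$ with $v(\Theta(\nu,\nu'))\ge l$ has relative Haar measure at most $\kappa^2\ell^{1-l/\kappa^2}$.
\end{lem}

\begin{proof}
We have $\Theta(\ell^\kappa z,\ell^\kappa z')=\ell^e\Theta_1(z,z')$, where $e<\kappa^2$ and $\Theta_1$ is a restricted power series whose reduction is a nonzero polynomial of degree less than $\kappa$. Make the measure preserving substitution $z'\mapsto z'+z^\kappa$. The reduction now has degree less than $\kappa^2$ in $z$, with constant leading coefficient. For each $z'\in\Z_\ell$, Weierstrass preparation writes $\Theta_1$ as a unit times a monic polynomial of that degree. So $z$ must lie within distance $\ell^{1-l/\kappa^2}$ of one of its roots.
\end{proof}

Next we compare Frobenius matrices for different fractions $a/p$. For $j\in\Z$ let $a_j=\ell^ja\in\F_p^*$, and put
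$$\mu_j=a_j/p,\qquad b_j=\lfloor\ell\mu_j\rfloor,\qquad r^{(j)}=\lfloor n\mu_j\rfloor .$$
Then $\mu_{j+1}=\ell\mu_j-b_j$ and $r^{(j)}=\lfloor(nb_j+r^{(j+1)})/\ell\rfloor$. Knowing the digits $b_{-l},\dots,b_{-1}$ is the same as knowing $a/p\in\Z_\ell$ modulo $\ell^l$. Call $(b_0,\dots,b_{k-1},r^{(k)})$ the \emph{$k$-type} of $a/p$.

Cover $\P^1$ by the open sets obtained by deleting all points of $B$ but one. On their formal completions lift Frobenius, compatibly with $\varphi$, by $\Phi_i(x-\alpha_i)=(x-\alpha_i)^\ell$ and $\Phi_\infty(x)=x^\ell$. Then $g_i=\Phi_i(g)/g^\ell\in1+\ell\mathcal O$, and $\Phi_i$ lifts to the curve by $y\mapsto y^\ell g_i^{1/p}$. So for $\mu=a/p$ the map
$$F:\varphi^*H(\mu,r^{(0)})\to H(\ell\mu-b_0,r^{(1)})$$
is given on the \v Cech--de Rham complex by $F_i=g^{b_0}g_i^\mu\Phi_i^*$, together with the usual homotopies on the overlaps,
$$\psi\,dx\mapsto\sum_{l\ge1}\frac{(\Phi_jx-\Phi_ix)^l}{l!}\,F_i(\nabla_{d/dx}^{l-1}\psi).$$
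These formulas involve $a/p$ only through $\mu,b_0,r^{(0)},r^{(1)}$. They still make sense for $\mu=a/p+\nu$ over $R[[\nu]]$, because $(\ell)$ has divided powers and $\nabla_{d/dx}$ is $(\ell,\nu)$-adically quasi-nilpotent. They are compatible with the substitutions $\nu\in\ell\Z_\ell$.

Composing $k$ such maps, we get a matrix $F^{(k)}(\mu)$. It specializes to the matrix of $F^k$ for every fraction of the same $k$-type that is congruent to $a/p$ modulo $\ell^2$, whatever its prime denominator. We claim that
\begin{equation}\label{hol}
F^{(k)}(a/p+\ell\nu)\in F^{(k)}(a/p)\cdot\GL_N(R[[\nu]]).
\end{equation}
Indeed, the parameter of the $j$th factor, for $0\le j<k$, changes by $\ell^{j+1}\nu$. As $\ell F^{-1}$ is integral, that factor is multiplied on the right by a matrix $\equiv1\pmod{\ell^j\nu}$. Moving this matrix past the $j$ earlier factors costs at most $\ell^{-j}$.

For a matrix $A$ let $v(A)$ be the least valuation of an entry, and put
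$$\spr(A)=-v(A)-v(A^{-1}).$$
This is the difference between the extreme exponents of the elementary divisors of $A$. It is subadditive under products and unchanged by inversion. Let $F_a^{(k)}$ be the matrix of $F^k$ on $M_a$. By \eqref{hol}, for given $\alpha$ and $R$ the integer $\spr(F^{(k)}_a)\in[0,k]$ depends only on
\begin{equation}\label{word}
(b_{-2},b_{-1},b_0,\dots,b_{k-1},r^{(k)}).
\end{equation}

\begin{thm}\label{thmfixed}
For $p$ large in terms of $n$ and $\ell$ we have $\End(J)=\Z[\delta_p]$.
\end{thm}

\begin{proof}
Take a sequence of counterexamples of one type with $p\to\infty$, and choose $h$ as in Remark \ref{generic}. Fix $l$ and $k$. By Weyl's criterion applied to $a_{-l}/p$, the tuple $(b_{-l},\dots,b_{k-1},r^{(k)})$ becomes uniformly distributed as $a$ ranges over $\F_p^*$. In case (O) the same holds jointly for the tuples of $a$ and $ha$.

{\bf Step 1}. \emph{There is $C>0$ such that, for every $k$, the upper limit of the mean of $\spr(F_a^{(k)})$ along the sequence is at most $C$.}

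Let $G_a$ be the map $u\mapsto F_{ha}^{(k)}u(F_a^{(k)})^{-1}$ on $(\varphi^k)^*\T$. Then
$$v(G_a)=v(F_{ha}^{(k)})+v((F_a^{(k)})^{-1}).$$
In case (S) one sees this by duality, testing on squares of linear forms. Put
$$\epsilon(i)=v\big(G_{a(i)}\varphi^k(u_i)\big)-v(G_{a(i)})=\sum_{0\le j<k}\gamma(\sigma^ji)-v(G_{a(i)}).$$
We have $0\le\epsilon(i)\le2k$ and $|\epsilon(\sigma i)-\epsilon(i)|\le4$. Since $\sum\gamma(i)=0$, the mean of $\epsilon$ equals the mean of $\spr(F_a^{(k)})$.

Call $i$ \emph{good} if $a(i)$, and in case (O) also the least positive residue of $ha(i)$, is divisible by $\ell^{\kappa+1}$. Then the parameters $\mu,\mu'$ of $u_i$ correspond to a point $\nu_i\in(\ell^\kappa\Z_\ell)^2$. Fix the $k$-types, and consider the good $i$ having them. By \eqref{hol}, $v(G_{a(i)})$ has one value $e$ for all these $i$. Moreover $\ell^{-e}G_{a(i)}$ is the value at $\nu_i$ of a single matrix over $S$, nonzero modulo $\m$.

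Write a row of this matrix that is nonzero modulo $\m$ as $\sum_\beta t^\beta\varphi^k(\rho_\beta)$, with $0\le\beta_j<\ell^k$ and $\rho_\beta\in\T^\vee$. Choose $\rho=\rho_\beta\notin\m\T^\vee$. If $\epsilon(i)\ge l$, then
$$\rho(\nu_i)(u_i)\equiv0\pmod{\ell^l},$$
because the $t^\beta$ are a basis over $\varphi^k(R)$. Since $Ru_i$ is $\nabla$-stable, the same congruence holds for all elements of the $\nabla$-stable submodule generated by $\rho$. Let $\Theta\notin\m^\kappa$ be the determinant supplied by Lemma \ref{rigid} for this submodule. As $u_i\not\equiv0\pmod\ell$, we get $v(\Theta(\nu_i))\ge l$.

By Lemma \ref{measure} and uniform distribution, the proportion of $i$ that are good with $\epsilon(i)\ge l$ is at most $\kappa^2\ell^{1-l/\kappa^2}+o(1)$. It does not matter that $\Theta$ varies with $p$, since for fixed $k,l$ only finitely many types and residue classes are involved.

If $\epsilon(i)\ge8l$, then $\epsilon(\sigma^ji)\ge4l$ for $0\le j<l$. Either one of these indices is good, or none is. Goodness means that the preceding $\kappa+1$ digits vanish. So the proportion of $i$ with $\epsilon(i)\ge8l$ is at most
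$$l\kappa^2\ell^{1-4l/\kappa^2}+(1-\ell^{-2\kappa-2})^{\lfloor l/(\kappa+1)\rfloor}+o(1).$$
Only $l\le k$ matter, and the main terms are summable over $l$ and independent of $k$. This proves Step 1.

{\bf Step 2}. Pass to a subsequence along which the value of $\spr$ on each tuple \eqref{word} is eventually constant. \emph{These limiting values are bounded by a number $C'$ independent of $k$ and of the tuple.}

Let $b_j$, $j\in\Z$, be independent uniform random digits, and $r^{(j)}=\lfloor n\sum_{l\ge0}b_{j+l}\ell^{-l-1}\rfloor$. For $i\le j$ let $\spr(i,j)$ be the limiting value on $(b_{i-2},\dots,b_{j-1},r^{(j)})$. By Step 1 its expectation is at most $C$. For $0\le j\le l-k$ we have
\begin{equation}\label{tri}
\spr(j,j+k)\le\spr(0,j)+\spr(0,l)+\spr(j+k,l).
\end{equation}
Fix a tuple \eqref{word}, and let $A_j$ be the event that it occurs at position $j$. For the variable $\spr(0,j)$, conditioning on $A_j$ is the same as conditioning on a value of $(b_{j-2},b_{j-1},r^{(j)})$, which has probability $1/(n\ell^2)$. So its conditional expectation is at most $n\ell^2C$. The same bound holds for $\spr(j+k,l)$, using $(b_{j+k-2},b_{j+k-1},r^{(j+k)})$.

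Call an occurrence at $j\in[0,l-k]$ bad if one of these two variables exceeds $20n\ell^2C$. Let $e_l$ be the expected number of all occurrences. The expected number of bad ones is at most $e_l/10$, so with probability at least $4/5$ there are fewer than $e_l/2$ of them. By the law of large numbers, there are more than $e_l/2$ occurrences with probability tending to $1$ as $l\to\infty$. Finally, $\spr(0,l)\le2C$ with probability at least $1/2$. For large $l$ these three events meet. Applying \eqref{tri} to an occurrence that is not bad gives $C'=(40n\ell^2+2)C$.

{\bf Step 3}. Let $p'>n$ be a prime different from $\ell$, and put $k=(p'-1)j$ with $j>C'N^2$. By Step 2, for all but finitely many members $\alpha$ of our sequence, the matrices $F_a^{(k)}$ of the curve $C_{g,p'}$ satisfy $\spr\le C'$. The Newton polygon lies above the Hodge polygon \cite{Ka}, so the slopes of $F^{p'-1}$ on each $M_a$ differ by less than $1/N^2$. Their denominators are at most $N$, so they coincide. Thus these $\alpha$ are $p'$-isoclinic.

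The $p'$-isoclinic loci are closed in the noetherian space $\M_\kk$. Their intersection over all $p'$ is therefore the intersection of finitely many of them, and it contains some member $\alpha$ of the sequence. This contradicts Lemma \ref{fewp}.
\end{proof}

{\bf Proof of the main results}.
The case $\ell=0$ is proved in \cite{Z2,Z3}. Theorem \ref{thmlarge} leaves finitely many positive characteristics, and in each of them Theorem \ref{thmfixed} leaves finitely many $p$. The remaining pairs form the set $\Sigma_n$ of Theorem \ref{main}. For Corollary \ref{cor}, take $c(n)\ge3$ larger than every $p$ that occurs in $\Sigma_n$. \qed

\end{document}
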